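\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Classification of the boundary algebras of free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the free product of $k$ free orthogonal and $l$ free
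unitary discrete quantum groups, with arbitrary parameter matrices of
size at least three, and let $n=k+2l$. We show that the boundary of
$\Gamma$ is an AF algebra, and that its reduced crossed product by
$\Gamma$ is a Kirchberg algebra which depends only on $n$. For $n\geq2$
this crossed product is isomorphic to the algebra
$C(\partial\bF_n)\rtimes\bF_n$ of the classical free group. For $n=1$ it
is stably isomorphic to $C(\partial\bF_2)\rtimes\bF_2$, and the boundary
is an Effros--Shen algebra.
\end{abstract}

\subjclass[2020]{Primary 46L67; Secondary 46L35, 46L80}
\maketitle

\section{Introduction}

The action of a free group on its boundary gives rise to a well
understood $C^*$-algebra: for $n\geq2$, the crossed product
$C(\partial\bF_n)\rtimes\bF_n$ is a simple Cuntz--Krieger algebra
\cite{S1991}. A noncommutative boundary for the free orthogonal quantum
groups was constructed by Vaes and Vergnioux \cite{VV2007}, who used it
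to prove exactness and solidity. The free unitary case was treated by
Vaes and Vander Vennet \cite{VVV2010}. These boundaries have since been
related to random walks \cite{VVV2008}, to the Furstenberg boundary
\cite{KKSV2022} and to subproduct systems \cite{HN2024}.

Throughout the paper, $G$ denotes the free product, in the sense of
\cite{W1995}, of $k$ quantum groups of the form $O_F^+$ and $l$ quantum
groups of the form $U_F^+$. The matrices $F$ may differ from one factor
to another. We require that each has size at least three, with the usual
condition $F\bar F=\pm1$ in the orthogonal case. We write $\Gamma$ for
the discrete dual of $G$, and we put
\[
n:=k+2l\geq1.
\]
The irreducible representations $H_w$ of $G$ are indexed by the words $w$
in an alphabet of $n$ letters, so that
$\ell^\infty(\Gamma)=\prod_w\cL(H_w)$ and
$c_0(\Gamma)=\bigoplus_w\cL(H_w)$, where $\cL(H)$ denotes the bounded
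operators on $H$. For any two words, $H_{xw}$ is a subspace of
$H_x\otimes H_w$. (These facts are reviewed in Subsection
\ref{sub:reps}.)

\begin{defn}\label{def:boundary}
For a word $x$ and $y\in\cL(H_x)$, let $\psi_x(y)\in\ell^\infty(\Gamma)$
act on each $H_{xw}$ as the compression of $y\otimes1$, and as zero on
the spaces whose index does not begin with $x$. Let $\cB$ be the closed
linear span of all the $\psi_x(y)$. The \emph{boundary} of $\Gamma$ is
\[
B:=\cB/c_0(\Gamma).
\]
\end{defn}

When there is a single factor, this is the boundary of
\cite{VV2007,VVV2010}. It is a unital $C^*$-algebra on which $\Gamma$
acts by left translation, and we call the reduced crossed product
$\Gamma\ltimes B$ the \emph{boundary algebra}.

In the orthogonal case, it was shown in \cite{VV2007} that $B$ is nuclear
and that the action is amenable. Habbestad and Neshveyev \cite{HN2024}
identified $\cB$ with the gauge-invariant part of a Toeplitz algebra, and
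proved that this Toeplitz algebra is $KK$-equivalent to $\mathbb C$. The
$K$-theory of $C^*_r(\Gamma)$ was computed in \cite{V2011,VeVo2013}. As
far as we know, however, the isomorphism class of $\Gamma\ltimes B$ has
not been determined for any of these quantum groups, and it has not been
known how it depends on the matrices $F$. Our main result settles this.

\begin{thm}\label{thm:main}
The algebra $\Gamma\ltimes B$ is a unital Kirchberg algebra which
satisfies the UCT. One has
\[
K_0(\Gamma\ltimes B)\cong\bZ^n\oplus\bZ/(n-1)\bZ,\qquad [1]=(0,1).
\]
The group $K_1(\Gamma\ltimes B)$ is $\bZ^n$ if $n\geq2$, and is $\bZ^2$
if $n=1$.
\end{thm}

Combined with the Kirchberg--Phillips theorem, this has the following
consequence.

\begin{cor}\label{cor:main}
If $n\geq2$, then
$\Gamma\ltimes B\cong C(\partial\bF_n)\rtimes\bF_n$. The algebras
obtained for $n=1$ are all isomorphic to a single Cuntz--Krieger algebra,
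which is stably isomorphic, but not isomorphic, to
$C(\partial\bF_2)\rtimes\bF_2$.
\end{cor}

In particular, the boundary algebra of $U_F^+$ is isomorphic to that of
$\bF_2$, for every invertible matrix $F$ of size at least three.

The main step towards Theorem \ref{thm:main} is to show that $B$ is AF.
The maps $\psi_x$ have finite-dimensional domains, but they are not
multiplicative, because $H_{xw}$ is in general smaller than
$H_x\otimes H_w$. The missing part comes from inserting an invariant
vector between the two words. We deform this vector to a product vector,
and show that a spectral gap stays open along the way. Since the
deformation takes place at the right end of $x$, it almost commutes with
any given element of $\cB$ when $x$ is long. This produces homomorphisms
which can be used in place of the $\psi_x$.

Several ingredients have appeared before. The asymptotic commutation of
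left and right operators is due to Vaes and Vergnioux \cite{VV2007}, and
the description of $\cB$ by creation operators is that of \cite{HN2024}.
For the $q$-commutation relations, normalized right creation operators
were used in \cite{KN2011} to compare a deformed Fock algebra with an
undeformed one, and Kuzmin \cite{K2023} identified that algebra by
analysing its gauge-invariant part and appealing to classification.
Detecting $K$-theory with right creation operators is a device from the
duality theorems of \cite{KP1997,AGN2024}.

The rest of the paper is organized as follows. Section 2 collects
background, and realizes the crossed product on a Fock space. In Section
3 we prove that $B$ is AF (Theorem \ref{thm:AF}). Section 4 contains the
proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. In Section
5 we identify the boundary of $O_F^+$ itself (Theorem \ref{thm:ES}).

\section{Review of free quantum groups and their boundaries}

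\subsection{Basic facts about the representations}\label{sub:reps}

The facts below are due to Banica \cite{B1996,B1997} for a single factor,
and to Wang \cite{W1995} for free products. See also \cite{NT2013}.

Let $I$ be an alphabet with an involution, having one letter $a=\bar a$
for each orthogonal factor and two letters $a\neq\bar a$ for each unitary
factor. Thus $|I|=n$. To the letter $a$ corresponds a unitary
representation $U^a$ on a space $H_a$, namely the fundamental
representation of the factor or its conjugate. Let $N_a=N_{\bar a}\geq3$
be its dimension, and let $\kappa_a=\kappa_{\bar a}\geq N_a$ be its
quantum dimension. There are invariant unit vectors
$t_a\in H_a\otimes H_{\bar a}$ such that
\begin{equation}\label{eq:conj}
(1\otimes t_{\bar a}^*)(t_a\otimes1)
=(t_a^*\otimes1)(1\otimes t_{\bar a})=\pm\kappa_a^{-1}1_{H_a}.
\end{equation}
Define $q_a\in(0,1)$ by $q_a+q_a^{-1}=\kappa_a$. Since $\kappa_a\geq3$,
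\begin{equation}\label{eq:q}
q:=\max_{a\in I}q_a<1/2.
\end{equation}
We write $[j]_a=(q_a^{-j}-q_a^j)/(q_a^{-1}-q_a)$. The ratios
$[j]_a/[j+1]_a$ increase to $q_a$.

For a word $w=a_1\cdots a_m$, let $H_w$ be the space of vectors in
$H_{a_1}\otimes\cdots\otimes H_{a_m}$ which are annihilated by
$t_{a_i}^*$, applied in positions $i$ and $i+1$, whenever
$a_{i+1}=\bar a_i$. Let $f_w$ be the projection onto $H_w$, and put
$d(w)=\dim H_w$. For the empty word, $H_\varnothing=\mathbb C$. The
subrepresentations $U^w$ on these spaces form a complete list of the
irreducible representations of $G$. The fusion rules are
\begin{equation}\label{eq:fusion}
H_a\otimes H_w\cong
\begin{cases}H_{aw}\oplus H_{w'}&\text{if }w=\bar aw',\\
H_{aw}&\text{if $w$ does not begin with $\bar a$,}\end{cases}
\end{equation}
and symmetrically for $H_w\otimes H_a$.

Call a word \emph{alternating} if it has the form $a\bar aa\cdots$. The
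projection $f_w$ is the tensor product of the Jones--Wenzl projections of
the maximal alternating blocks of $w$. A block of length $j$ in the
letters $a,\bar a$ contributes a factor $[j+1]_a$ to the quantum
dimension $\kappa(w)$. Let $j_a(w)\geq0$ be the length of the longest
prefix of $w$ of the form $\bar aa\bar a\cdots$, and put
$\gamma_a(w)=[j_a(w)]_a/[j_a(w)+1]_a$. Wenzl's recursion \cite{We1987}
reads
\begin{equation}\label{eq:wenzl}
f_{aw}=1\otimes f_w-\kappa_a\gamma_a(w)
(1\otimes f_w)(t_at_a^*\otimes1)(1\otimes f_w),
\end{equation}
where the last term is absent if $w$ does not begin with $\bar a$. There
is a symmetric formula for $f_{wa}$. Note that
$0\leq\gamma_a(w)\leq q_a$.

We will also need the following estimate: there is a constant $c$ such
that
\begin{equation}\label{eq:VV}
\|f_{awb}-(1\otimes f_{wb})(f_{aw}\otimes1)\|\leq c\,q^{|w|}
\end{equation}
for all letters $a,b$ and all words $w$. If $awb$ is alternating, this is
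an inequality between Jones--Wenzl projections, proved in the appendix of
\cite{VV2007}. Otherwise the left-hand side is zero, by the factorization
into blocks.

\subsection{Creation operators and the boundary}

Let $\cF=\bigoplus_wH_w$, on which $\ell^\infty(\Gamma)$ acts by
block-diagonal operators. For $\xi\in H_x$, define left and right
creation operators by
\[
L_\xi\zeta=f_{xw}(\xi\otimes\zeta),\qquad
R_\xi\zeta=f_{wx}(\zeta\otimes\xi),\qquad\zeta\in H_w.
\]
Every $L_\xi$ is a linear combination of products of creation operators
associated with single letters. For $\xi,\eta\in H_x$ we have
$\psi_x(\xi\eta^*)=L_\xi L_\eta^*$. The element $1_x:=\psi_x(1)$ is the
projection onto $\bigoplus_wH_{xw}$, and it equals
$\sum_\xi L_\xi L_\xi^*$, where $\xi$ runs over an orthonormal basis of
$H_x$.

The closed span $\cZ$ of the projections $1_x$ is a central
$C^*$-subalgebra of $\ell^\infty(\Gamma)$. It contains every function of
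$j_a(w)$ which has a limit as $j_a(w)\to\infty$, and in particular it
contains $\gamma_a$. For $\xi\in H_a$ put
$\xi^\sharp=(\xi^*\otimes1)t_a\in H_{\bar a}$. Equation \eqref{eq:wenzl}
gives the following relation (cf.\ \cite{HN2024}):
\begin{equation}\label{eq:wick}
L_\xi^*L_\eta=\langle\eta,\xi\rangle1
-\kappa_a\gamma_aL_{\xi^\sharp}L_{\eta^\sharp}^*,
\qquad\xi,\eta\in H_a.
\end{equation}

Since we allow several free factors, we include a proof of the next
lemma.

\begin{lem}\label{lem:algebra}
The space $\cB$ is a unital $C^*$-algebra containing $c_0(\Gamma)$. For
$\xi,\eta\in H_x$, both $L_\xi\cB L_\eta^*$ and $L_\xi^*\cB L_\eta$ are
contained in $\cB$.
\end{lem}

\begin{proof}
The inclusion $L_\xi\cB L_\eta^*\subseteq\cB$ is clear. If
$\xi,\eta\in H_y$, then $1_xL_\xi L_\eta^*$ equals $L_\xi L_\eta^*$ when
$x$ is a prefix of $y$, equals $L_\xi1_zL_\eta^*$ when $x=yz$, and is
zero otherwise. Hence $\cZ\cB\subseteq\cB$.

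Let $\cB_m$ be the span of the ranges of the $\psi_x$ with $|x|=m$. We
prove that a product $b_1\cdots b_r$ with $b_i\in\cB_{m_i}$ lies in
$\cB$, by induction on $\sum m_i$. We may assume that every $m_i\geq1$
and that $b_i=L_{\xi_i}c_iL_{\eta_i}^*$, where
$\xi_i,\eta_i\in H_{a_i}$ and $c_i\in\cB_{m_i-1}$. The product vanishes
unless the letters $a_i$ coincide. In that case, apply \eqref{eq:wick} to
the $r-1$ factors $L_{\eta_i}^*L_{\xi_{i+1}}$. The product becomes
$L_{\xi_1}bL_{\eta_r}^*$, where $b$ is a combination, with coefficients
in $\cZ$, of products whose indices sum to at most
$\sum(m_i-1)+(r-1)=\sum m_i-1$. Thus $b\in\cB$, which completes the
induction.

It suffices to check $L_\xi^*\cB L_\eta\subseteq\cB$ when $x$ is a single
letter. On $1$ this is \eqref{eq:wick}, and on the other spanning
elements it follows from \eqref{eq:wick} and the fact that $\cB$ is an
algebra. Finally, the projection $P=1-\sum_a1_a$ onto $H_\varnothing$
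belongs to $\cB$, and the elements $L_\xi PL_\eta^*$ span a dense
subspace of $c_0(\Gamma)$.
\end{proof}

It will be convenient to write $\cE_x=\spn\{L_\xi b:\xi\in H_x,\
b\in\cB\}$. Lemma \ref{lem:algebra} and the identity
$bL_\eta=\sum_\xi L_\xi(L_\xi^*bL_\eta)$ show that
\begin{equation}\label{eq:E}
\cE_x\cE_y\subseteq\cE_{xy},\qquad
\cE_x\cE_x^*\subseteq\cB,\qquad\cE_x^*\cE_x\subseteq\cB.
\end{equation}

The comultiplication $\Delta$ of $\ell^\infty(\Gamma)$ is determined by
$\Delta(b)v=vb_y$ for all intertwiners $v:H_y\to H_x\otimes H_w$. From
\eqref{eq:fusion} and \eqref{eq:wenzl} one obtains
\[
(\xi^*\otimes1)\Delta(b)(\eta\otimes1)
=L_\xi^*bL_\eta+\kappa_a\gamma_aL_{\xi^\sharp}bL_{\eta^\sharp}^*,
\qquad\xi,\eta\in H_a.
\]
This belongs to $\cB$ when $b$ does. By coassociativity, $\Delta$
restricts to a left action of $\Gamma$ on $\cB$, and this action passes
to $B$.

\begin{lem}\label{lem:commute}
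The $C^*$-algebras generated by the left and by the right creation
operators commute modulo the compact operators.
\end{lem}

\begin{proof}
Let $\xi\in H_a$ and $\eta\in H_b$. Clearly $[L_\xi,R_\eta]=0$. The
commutator $[L_\xi^*,R_\eta]$ vanishes on $H_y$ if $y$ begins with a
letter other than $a$. For $\zeta\in H_{aw}$,
\[
[L_\xi^*,R_\eta]\zeta
=(\xi^*\otimes1)(f_{awb}-1\otimes f_{wb})(\zeta\otimes\eta)\in H_{wb}.
\]
So this commutator is compact, by \eqref{eq:VV}.
\end{proof}

\subsection{The crossed product as an algebra of operators}

Consider the Hilbert space
\[
\cG=\bigoplus_w\overline{H_w}\otimes H_w\subseteq\overline{\cF}\otimes\cF.
\]
Suppose that $X,Y\in\cL(\cF)$ both map every $H_w$ into $H_{xw}$, for the
same (possibly empty) word $x$. Then $\cG$ reduces $\overline X\otimes
Y$, and we denote the restriction by $X\boxtimes Y$. Let $\cD$ be the
unital $C^*$-algebra generated by the operators
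\[
L_\xi\boxtimes L_\eta,\qquad\xi,\eta\in H_a,\ a\in I.
\]
For $\xi,\eta\in H_x$ we have
$1\boxtimes L_\xi L_\eta^*=\sum_\zeta(L_\zeta\boxtimes
L_\xi)(L_\zeta\boxtimes L_\eta)^*$, with $\zeta$ running over an
orthonormal basis of $H_x$, and similarly in the other leg. Hence $\cD$
contains $b\boxtimes b'$ for all $b,b'\in\cB$. It also contains the
compact operators, since $1\boxtimes P$ is the projection onto a cyclic
vector. Put
\[
D:=\cD/\mathcal K(\cG).
\]

\begin{prop}\label{prop:model}
The algebra $\Gamma\ltimes B$ is a non-zero quotient of $D$.
\end{prop}

\begin{proof}
For $\xi,\eta\in H_w$, let
$u_{\xi,\eta}=(\xi^*\otimes1)U^w(\eta\otimes1)$. Let $Q_w$ be
Woronowicz's positive operator on $H_w$, which is the restriction of the
tensor product of the operators $Q_a$. By the orthogonality relations
\cite[Chapter 1]{NT2013}, the map
\[
u_{\xi,\eta}\mapsto\kappa(w)^{-1/2}\,\overline{Q_w^{-1/2}\xi}\otimes\eta
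\]
identifies $L^2(G)$ with $\cG$. Let $C^*_r(\Gamma)$ act by left
multiplication, and let $b\in\ell^\infty(\Gamma)$ act as $1\boxtimes b$.
This is the regular covariant pair, for which
$\Delta(b)=W^*(1\otimes b)W$ with $W=\bigoplus_wU^w$.

The reduced crossed product $\Gamma\ltimes\cB$ is generated by
$\Delta(\cB)$ and $C^*_r(\Gamma)\otimes1$. The right regular
representation gives a unitary $V$ which commutes with
$C^*_r(\Gamma)\otimes1$ and satisfies $\Delta(b)=V(b\otimes1)V^*$. It
therefore identifies $\Gamma\ltimes\cB$ with the $C^*$-algebra $\cD'$
generated by $1\boxtimes\cB$ and $C_r^*(\Gamma)$, and it identifies
$\Gamma\ltimes c_0(\Gamma)$ with $\mathcal K(\cG)$. Thus the unital
algebra $\Gamma\ltimes B$ is a quotient of $\cD'/\mathcal K(\cG)$, and it
remains to show that $\cD'=\cD$.

Let $\xi,\eta\in H_a$. By \eqref{eq:fusion}, the operator $u_{\xi,\eta}$
is the sum of a part $u^+_{\xi,\eta}$ which raises the length of words by
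one, and a part which lowers it by one. The first part sends
$u_{\xi',\eta'}$ to $u_{L_\xi\xi',L_\eta\eta'}$. Hence
\begin{equation}\label{eq:raising}
u^+_{\xi,\eta}=\bigl(L_{Q_a^{-1/2}\xi}\boxtimes L_\eta\bigr)
(1\boxtimes z_a),\qquad
z_a(w)^2=\frac{\kappa(w)}{\kappa(aw)}=\frac{[j_a(w)+1]_a}{[j_a(w)+2]_a}.
\end{equation}
Here $z_a$ is a positive invertible element of $\cZ$, so
$u^+_{\xi,\eta}\in\cD$. The lowering part of $u_{\xi,\eta}$ is the
adjoint of the raising part of $u_{\xi,\eta}^*$, and $u_{\xi,\eta}^*$ is
a coefficient of $U^{\bar a}$. This proves that $\cD'\subseteq\cD$.

Conversely, let $\zeta$ run over an orthonormal basis of $H_a$. For
$\eta'\in H_w$, the vector $\sum_\zeta\zeta\otimes L_\zeta^*L_\eta\eta'$
is $L_\eta\eta'$, which lies in $H_{aw}$. It follows that
\[
u^+_{\xi,\eta}=\sum_\zeta u_{\xi,\zeta}\,(1\boxtimes L_\zeta^*L_\eta)
\in\cD'.
\]
By \eqref{eq:raising}, the generators of $\cD$ belong to $\cD'$.
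\end{proof}

\subsection{AF algebras and corner endomorphisms}

A separable $C^*$-algebra is AF if each of its finite subsets can be
approximated by elements of a finite-dimensional subalgebra
\cite{Br1972}. The class of AF algebras is closed under tensor products,
quotients, corners and sequential inductive limits. In an AF algebra,
projections satisfy cancellation and lift from quotients, and every
non-zero closed ideal contains a non-zero projection.

An endomorphism $\alpha$ of a unital $C^*$-algebra $A$ is a \emph{proper
corner endomorphism} if $\alpha(1)\neq1$ and $\alpha$ is an isomorphism
onto $\alpha(1)A\alpha(1)$. The crossed product $A\rtimes_\alpha\mathbb
N$ is the universal unital $C^*$-algebra generated by $A$ and an isometry
implementing $\alpha$. We will use the following result of R{\o}rdam
\cite[Sections 2 and 3]{R1995}. The statement about $K$-theory goes back
to \cite{Pa1981}.

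\begin{thm}\label{thm:rordam}
Let $\alpha$ be a proper corner endomorphism of a simple unital AF
algebra $A$. Then $A\rtimes_\alpha\mathbb N$ is simple and purely
infinite. It is stably isomorphic to a crossed product of an AF algebra
by $\bZ$, so it is nuclear and satisfies the UCT. Its $K_1$-group is the
kernel of $1-\alpha_*$ on $K_0(A)$, and the inclusion of $A$ identifies
its $K_0$-group with the cokernel of this map.
\end{thm}

\section{A finite-dimensional approximation}

In this section we work on the Fock space $\cF$ only. The goal is Theorem
\ref{thm:AF}, together with a description of the projections in $B$.

We begin by deforming the invariant vectors. For each letter $a$, fix a
Schmidt decomposition
\[
t_a=\sum_{i=1}^{N_a}\lambda_i\,\xi_i\otimes\eta_i,\qquad
\lambda_1\geq\cdots\geq\lambda_{N_a}>0,
\]
with orthonormal bases $(\xi_i)$ of $H_a$ and $(\eta_i)$ of $H_{\bar a}$.
For $s\in[0,1]$, put
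\begin{equation}\label{eq:path}
t_a(s)=\nu_s^{-1}\Bigl(\lambda_1\xi_1\otimes\eta_1
+s\sum_{i\geq2}\lambda_i\xi_i\otimes\eta_i\Bigr)
=:\sum_i\lambda_i(s)\,\xi_i\otimes\eta_i,
\end{equation}
where $\nu_s>0$ is chosen so that $t_a(s)$ is a unit vector.

\begin{defn}
For a non-empty word $x=x'a$ and $s\in[0,1]$, define
$Z_{x,s}:H_{x'}\otimes\cF\to H_x\otimes\cF$ by
\[
Z_{x,s}=\sum_i\lambda_i(s)\,(R_{\xi_i}|_{H_{x'}})\otimes L_{\eta_i}.
\]
\end{defn}

On $H_{x'}\otimes H_y$, this operator inserts $t_a(s)$ between the two
factors and then applies $f_x\otimes f_{\bar ay}$. The next lemma shows
that this projection never loses too much.

\begin{lem}\label{lem:gap}
For all $x$ and $s$, one has $1-2q\leq Z_{x,s}^*Z_{x,s}\leq1$.
\end{lem}

\begin{proof}
The upper bound is clear. For the lower bound it suffices to consider a
unit vector $\zeta\in H_{x'}\otimes H_y$, since these summands have
orthogonal images. Let
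$\tilde\zeta\in H_{x'}\otimes H_a\otimes H_{\bar a}\otimes H_y$ be the
unit vector obtained by inserting $t_a(s)$. The projections $f_x$ and
$f_{\bar ay}$ act on different legs, so
\begin{equation}\label{eq:loss}
\|Z_{x,s}\zeta\|^2\geq1-\|((1-f_x)\otimes1)\tilde\zeta\|^2
-\|(1\otimes(1-f_{\bar ay}))\tilde\zeta\|^2.
\end{equation}

By \eqref{eq:path}, we can write
$t_a(s)=(A\otimes1)t_a=(1\otimes A')t_a$, where $A$ and $A'$ are diagonal
in the Schmidt bases and have norm $\nu_s^{-1}$. Moreover,
\[
\nu_s^{-2}\leq\lambda_1^{-2}\leq N_a\leq\kappa_a.
\]
Equation \eqref{eq:conj} gives
\[
(1\otimes t_{\bar a}^*)(t_a(s)\otimes1)=\pm\kappa_a^{-1}A,\qquad
(t_{\bar a}^*\otimes1)(1\otimes t_a(s))=\pm\kappa_a^{-1}A'.
\]
The square of the norm of each of these operators is therefore at most
$\kappa_a^{-1}$.

The last term of \eqref{eq:loss} vanishes unless $y$ begins with $a$. In
that case, \eqref{eq:wenzl} bounds it by $q_a\kappa_a\|\zeta'\|^2$, where
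$\zeta'$ results from applying $t_{\bar a}^*$ to the second leg of
$t_a(s)$ and the first leg of $H_y$. In other words, $\zeta'$ is obtained
from $\zeta$ by applying $\pm\kappa_a^{-1}A$ to one leg. So this term is
at most $q_a$. The symmetric form of \eqref{eq:wenzl}, with $A'$ in place
of $A$, gives the same bound for the other subtracted term.
\end{proof}

Recall from \eqref{eq:q} that $1-2q>0$. Taking $s=0$ in Lemma
\ref{lem:gap}, we see that the contractions $R_{\xi_1}$ and $L_{\eta_1}$
are both bounded below on $\cF$. Hence for every $a\in I$ we can define
isometries
\[
r_a=R_{\xi_1}(R_{\xi_1}^*R_{\xi_1})^{-1/2},\qquad
l_{\bar a}=L_{\eta_1}(L_{\eta_1}^*L_{\eta_1})^{-1/2}.
\]
They satisfy $r_aH_w\subseteq H_{wa}$ and $l_a\in\cE_a$. Their range
projections
\[
e_a=r_ar_a^*\in\ell^\infty(\Gamma),\qquad g_a=l_al_a^*\in\cB
\]
are block-diagonal. For $x=a_1\cdots a_m$ we put
$l_x=l_{a_1}\cdots l_{a_m}\in\cE_x$, and we write $e(x)$ for the
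restriction of $e_{a_m}$ to $H_x$.

Let $J_x=\sum_\xi\xi\otimes L_\xi^*:\cF\to H_x\otimes\cF$, where $\xi$
runs over an orthonormal basis of $H_x$. This is a partial isometry with
initial projection $1_x$, which includes each $H_{xw}$ into
$H_x\otimes H_w$. In particular, $\psi_x(y)=J_x^*(y\otimes1)J_x$.

\begin{prop}\label{prop:unitaries}
There are unitaries $v_x\in\cL(H_x)\otimes\cB$, indexed by the non-empty
words, with the following properties.
\begin{enumerate}
\item If $x$ ends with $a$, then
$v_xJ_xJ_x^*v_x^*=1-e(x)\otimes g_{\bar a}$.
\item For every $b=(b_w)_w\in\cB$, one has
$\|[v_x,b_x\otimes1]\|\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal A$ be the unital $C^*$-algebra of all bounded families
$(y_x)_{x\neq\varnothing}$, with $y_x\in\cL(H_x)\otimes\cB$, such that
$\|[y_x,b_x\otimes1]\|\to0$ for every $b\in\cB$. We have
\[
Z_{x,s}Z_{x,s}^*=\sum_{i,j}\lambda_i(s)\lambda_j(s)\,
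(R_{\xi_i}R_{\xi_j}^*)|_{H_x}\otimes L_{\eta_i}L_{\eta_j}^*.
\]
For $b\in\cB$, the commutator $[R_{\xi_i}R_{\xi_j}^*,b]$ is
block-diagonal, and it is compact by Lemma \ref{lem:commute}. So the
norms of its blocks tend to zero. It follows that
$Y_s=(Z_{x,s}Z_{x,s}^*)_x$ is a norm-continuous path in $\mathcal A$.

By Lemma \ref{lem:gap}, the spectrum of $Y_s$ is contained in
$\{0\}\cup[1-2q,1]$. Hence the kernel projections $p_s$ of the $Y_s$ form
a norm-continuous path in $\mathcal A$, and there is a unitary
$v=(v_x)_x\in\mathcal A$ such that $vp_1v^*=p_0$. Property (2) holds by
the definition of $\mathcal A$.

It remains to identify the endpoints. The range projection of $Z_{x,0}$
is $e(x)\otimes g_{\bar a}$, which gives $p_0$. For $p_1$, consider
$Z_{x,1}^*$ on $H_x\otimes H_w$. If $w$ begins with $\bar a$, then this
operator applies $t_a^*$ to the two legs where $x$ and $w$ meet.
Otherwise it is zero. In both cases its kernel is $H_{xw}$, by the
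definition of that space. So the $x$-component of $p_1$ is $J_xJ_x^*$.
\end{proof}

For $m\geq1$, let
\[
A_m=\bigoplus_{|x|=m}\{y\in\cL(H_x):[y,e(x)]=0\},
\]
and define $\varphi_m:A_m\to\cB$ by
\[
\varphi_m\bigl((y_x)_x\bigr)=\sum_{|x|=m}J_x^*v_x^*(y_x\otimes1)v_xJ_x.
\]
The range lies in $\cB$ by Lemma \ref{lem:algebra}. Since $y_x\otimes1$
commutes with the final projection $1-e(x)\otimes g_{\bar a}$ of
$v_xJ_x$, and the initial projections $1_x$ are orthogonal, $\varphi_m$
is a $*$-homomorphism.

\begin{thm}\label{thm:AF}
For every $b\in B$, the distance from $b$ to the image of
$\varphi_m(A_m)$ in $B$ tends to zero as $m\to\infty$. In particular, $B$
is an AF algebra.
\end{thm}

\begin{proof}
Lift $b$ to an element $(b_w)_w$ of $\cB$, again denoted by $b$, and put
\[
y_x=e(x)b_xe(x)+(1-e(x))b_x(1-e(x)).
\]
Lemma \ref{lem:commute} gives $\|y_x-b_x\|\to0$ as $|x|\to\infty$.
Together with Proposition \ref{prop:unitaries}(2), this implies that
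\[
\|J_x^*v_x^*(y_x\otimes1)v_xJ_x-\psi_x(b_x)\|\to0.
\]
We also have $\|\psi_x(b_x)-1_xb\|\to0$. Indeed, this difference is zero
if $b$ is in the range of $\psi_z$ and $|x|\geq|z|$, and the general case
follows by density. The projections $1_x$ with $|x|=m$ are orthogonal and
sum to $1$ modulo $c_0(\Gamma)$. Hence $\varphi_m((y_x)_x)\to b$ in $B$.
\end{proof}

We next record what this says about $K_0(B)$. By \eqref{eq:E}, the
formula $b\mapsto l_xbl_x^*$ defines an endomorphism of $B$. Let
$\sigma_x$ be the induced map on $K_0(B)$.

\begin{defn}
Let $\Lambda$ be the free abelian group with basis $\eps_0$ and $\eps_a$,
$a\in I$. Let $\Lambda^+$ be the submonoid generated by $\eps_0$ and the
elements $\eps_0-\eps_a$. Define homomorphisms $\iota:\Lambda\to K_0(B)$
and $\partial_a:\Lambda\to\Lambda$ by
\[
\iota(\eps_0)=[1],\quad\iota(\eps_a)=[g_a],\qquad
\partial_a\eps_0=N_a\eps_0-\eps_{\bar a},\quad
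\partial_a\eps_b=\delta_{ab}\eps_0\quad(b\in I).
\]
\end{defn}

On the generators of $\Lambda^+$, these formulas become
\begin{equation}\label{eq:positive}
\begin{aligned}
\partial_a\eps_0&=(N_a-1)\eps_0+(\eps_0-\eps_{\bar a}),\\
\partial_a(\eps_0-\eps_b)
&=(N_a-1-\delta_{ab})\eps_0+(\eps_0-\eps_{\bar a}).
\end{aligned}
\end{equation}
Since $N_a\geq3$, each $\partial_a$ maps these generators into
$\eps_0+\Lambda^+$.

\begin{prop}\label{prop:K0B}
One has $\iota=\sum_{a\in I}\sigma_a\iota\,\partial_a$. The positive cone
$K_0(B)^+$ is the increasing union, over $m\geq0$, of the monoids
$\sum_{|x|=m}\sigma_x\iota(\Lambda^+)$.
\end{prop}

\begin{proof}
Let $x$ be a word of length $m$ which ends with $a$, and let $\xi\in H_x$
be a unit vector with $e(x)\xi=\xi$ or $e(x)\xi=0$. The operator
$X=l_x(\xi^*\otimes1)v_xJ_x$ belongs to $\cB$, by \eqref{eq:E}. We have
$X^*X=\varphi_m(\xi\xi^*)$, while $XX^*$ is $l_x(1-g_{\bar a})l_x^*$ in
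the first case and $l_xl_x^*$ in the second. Thus
\begin{equation}\label{eq:minimal}
[\varphi_m(\xi\xi^*)]=
\begin{cases}\sigma_x\iota(\eps_0-\eps_{\bar a})&\text{if }e(x)\xi=\xi,\\
\sigma_x\iota(\eps_0)&\text{if }e(x)\xi=0.\end{cases}
\end{equation}
When $x=a$, the projection $e(x)$ has rank one. Summing
\eqref{eq:minimal} over a basis of $H_a$ then gives
$[1_a]=\sigma_a\iota(\partial_a\eps_0)$. Since $\sum_a1_a=1$ in $B$, the
first assertion holds on $\eps_0$. On $\eps_b$ it says that
$[g_b]=\sigma_b[1]$, which is true by definition.

By the first assertion and \eqref{eq:positive}, the monoids in the
statement increase with $m$. By Theorem \ref{thm:AF}, every projection in
a matrix algebra over $B$ is equivalent to a projection over the image of
some $A_m$. Its class is therefore a sum of classes of the form
\eqref{eq:minimal}.
\end{proof}

\section{Identification of the crossed product}

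We now turn to the algebra $D$ from Proposition \ref{prop:model}, which
we will write as the crossed product of a simple AF algebra by a corner
endomorphism. In this section, operators on $\cG$ are identified with
their images in the Calkin algebra.

Let $C\subseteq D$ be the $C^*$-algebra generated by the elements
$b\boxtimes b'$ with $b,b'\in\cB$. Such an element is compact if $b$ or
$b'$ lies in $c_0(\Gamma)$. Hence $C$ is a quotient of
$\overline B\otimes B$, and it is AF by Theorem \ref{thm:AF}. For
$m\geq0$, put
\[
E_m=\spn\{(L_\xi\boxtimes L_\eta)c:\xi,\eta\in H_x,\ |x|=m,\ c\in C\}.
\]
Letting $x$ run over the words of length $m$, and $\xi,\eta$ over an
orthonormal basis of $H_x$, we obtain finitely many elements
$M_j=L_\xi\boxtimes L_\eta$ of $E_m$ such that
\begin{equation}\label{eq:frame}
\sum_jM_jM_j^*=1.
\end{equation}
Lemma \ref{lem:algebra} gives $E_m^*CE_m\subseteq C$. Together with
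\eqref{eq:frame}, this yields $CE_m\subseteq E_m$, and hence
$\spn E_mE_{m'}=E_{m+m'}$. It follows that the spaces
$\spn E_mE_m^*$ form an increasing sequence of unital $*$-algebras. Let
$D_0$ be the closure of their union.

Fix a letter $a$, and consider the isometry
$S=l_a\boxtimes l_a\in E_1$. Put $\alpha(y)=SyS^*$.

\begin{lem}\label{lem:core}
The algebra $D_0$ is AF, and $D$ is generated by $D_0$ and $S$. The map
$\alpha$ is an isomorphism of $D_0$ onto $\alpha(1)D_0\alpha(1)$, and
every projection $\alpha^m(1)$ is full in $D_0$.
\end{lem}

\begin{proof}
By \eqref{eq:frame}, the map $y\mapsto(M_i^*yM_j)_{i,j}$ identifies
$\spn E_mE_m^*$ with a corner of a matrix algebra over $C$. So $D_0$ is
an inductive limit of AF algebras. For $M\in E_m$ we have
\[
M=(MS^{*m})S^m,\qquad MS^{*m}\in D_0.
\]
Taking $m=1$ shows that $D_0$ and $S$ generate $D$. Substituting the same
identity into \eqref{eq:frame} shows that $\alpha^m(1)$ is full. Finally,
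$SE_m\subseteq E_{m+1}$ and $S^*E_{m+1}\subseteq E_m$. Thus both
$SD_0S^*$ and $S^*D_0S$ are contained in $D_0$, which gives the assertion
about $\alpha$.
\end{proof}

In particular, $\alpha_*$ is an automorphism of $K_0(D_0)$. The
homomorphism $\overline B\otimes B\to D_0$ induces a map
\[
\mu:K_0(B)\otimes K_0(B)\to K_0(D_0),\qquad
\mu([p]\otimes[p'])=[p\boxtimes p'].
\]
Define
\[
\chi=\mu\circ(\iota\otimes\iota):\Lambda\otimes\Lambda\to K_0(D_0),
\qquad T=\sum_{a\in I}\partial_a\otimes\partial_a.
\]

\begin{lem}\label{lem:cone}
One has $\chi=\alpha_*\chi T$. The monoid $K_0(D_0)^+$ is generated by
the classes $\alpha_*^m\chi(h\otimes h')$, where $m\geq0$ and $h,h'$ are
among the generators $\eps_0$, $\eps_0-\eps_a$ of $\Lambda^+$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be words of length $m$. If $x\neq y$, then
$l_xpl_x^*\boxtimes l_yp'l_y^*=0$. If $x=y$, then this projection is
equivalent to $\alpha^m(p\boxtimes p')$, because
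$(l_x\boxtimes l_x)S^{*m}\in D_0$. Therefore
\begin{equation}\label{eq:pairing}
\mu\circ(\sigma_x\otimes\sigma_y)=\delta_{xy}\,\alpha_*^m\circ\mu.
\end{equation}
The first assertion follows from \eqref{eq:pairing} and Proposition
\ref{prop:K0B}.

Every projection over $D_0$ is equivalent to a projection $p$ over some
$\spn E_mE_m^*$. The column $(S^mM_j^*)_j$ is an isometry with entries in
$D_0$, and it conjugates $p$ to $\alpha^m$ of a projection over $C$. That
projection lifts to one over $\overline B\otimes B$. Since $B$ is AF, the
lift is equivalent to a direct sum of elementary tensors of projections.
Hence $[p]$ is a sum of classes $\alpha_*^m\mu(z\otimes z')$ with
$z,z'\in K_0(B)^+$. Now use Proposition \ref{prop:K0B} to express $z$ and
$z'$ by words of a common length, and apply \eqref{eq:pairing}.
\end{proof}

\begin{prop}\label{prop:simple}
The algebra $D_0$ is simple, and $\alpha(1)\neq1$.
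\end{prop}

\begin{proof}
A non-zero closed ideal of $D_0$ contains a non-zero projection $p$, and
$[p]\neq0$. By Lemma \ref{lem:cone} and \eqref{eq:positive}, there are
$m,h,h'$ such that
\[
[p]\geq\alpha_*^m\chi(h\otimes h')
=\alpha_*^{m+1}\chi\bigl(T(h\otimes h')\bigr)
\geq\alpha_*^{m+1}\chi(\eps_0\otimes\eps_0)=[\alpha^{m+1}(1)].
\]
By cancellation, $\alpha^{m+1}(1)$ is equivalent to a subprojection of
$p$, so it belongs to the ideal. Since it is full, the ideal is all of
$D_0$. The same computation with $m=0$ and $h=h'=\eps_0$ gives
$[1]\geq4[\alpha(1)]$. As $D_0$ is stably finite, $\alpha(1)\neq1$.
\end{proof}

Lemma \ref{lem:cone} provides generators and some relations for
$K_0(D_0)$. To see that there are no further relations, we use the right
isometries $r_a$.

\begin{prop}\label{prop:K0core}
The maps $\alpha_*^m\chi$, $m\geq0$, induce an isomorphism
\[
\varinjlim\bigl(\Lambda\otimes\Lambda\xrightarrow{\ T\ }
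\Lambda\otimes\Lambda\xrightarrow{\ T\ }\cdots\bigr)\cong K_0(D_0),
\]
under which the map induced by $T$ corresponds to $\alpha_*^{-1}$.
\end{prop}

\begin{proof}
Everything except injectivity follows from Lemma \ref{lem:cone}. Since
$\alpha_*$ is injective, it suffices to show that $\chi(z)=0$ implies
$T^mz=0$ for large $m$.

Put $l_0=r_0=g_0=e_0=1$, and let $b,c,i,j$ denote elements of
$\{0\}\cup I$. Inside a word, the symbol $0$ stands for the empty word.
Let $\cG_m$ be the part of $\cG$ indexed by the words of length $m$. Then
$D_0$ is contained in the subalgebra
\[
\mathcal Q=\prod_m\cL(\cG_m)\Big/\bigoplus_m\cL(\cG_m)
\]
of the Calkin algebra. By Lemma \ref{lem:commute}, the projection
$e_i\boxtimes e_j\in\mathcal Q$ commutes with $D$. So multiplication by
this projection is a $*$-homomorphism from $D_0$ to $\mathcal Q$. Lifting
projections from $\mathcal Q$ and taking the ranks of their components,
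we obtain a group homomorphism
\[
\rho_{ij}:K_0(D_0)\to\prod_m\bZ\Big/\bigoplus_m\bZ.
\]

Again by Lemma \ref{lem:commute}, the element $g_be_i$ agrees modulo
$c_0(\Gamma)$ with the range projection of the isometry $l_br_i$. Let
$d_{b,i}(w)$ be the rank of this projection on $H_w$. It equals $d(y)$ if
$w=byi$, and it is zero if $w$ is not of this form. Consequently
\begin{equation}\label{eq:ranks}
\rho_{ij}\bigl(\chi(\eps_b\otimes\eps_c)\bigr)
=\Bigl(\sum_{|w|=m}d_{b,i}(w)\,d_{c,j}(w)\Bigr)_m.
\end{equation}

For $w=a_1\cdots a_m$, put
$\partial_w=\partial_{a_m}\cdots\partial_{a_1}$. The fusion rules give
$d(yaa')=N_{a'}d(ya)-\delta_{a',\bar a}\,d(y)$ for letters $a,a'$, and
induction on the length of $y$ shows that
\[
\partial_{ya}\eps_0=d(ya)\eps_0-d(y)\eps_{\bar a}.
\]
Moreover, $\partial_{aw}\eps_b=\delta_{ab}\partial_w\eps_0$ for $b\in I$.
Let $\phi_0:\Lambda\to\bZ$ be the coefficient of $\eps_0$, and let
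$\phi_a$ be minus the coefficient of $\eps_{\bar a}$. The last two
formulas say that
\[
d_{b,i}(w)=\phi_i(\partial_w\eps_b)\qquad\text{whenever }|w|\geq2.
\]
Since $T^m=\sum_{|w|=m}\partial_w\otimes\partial_w$, Equation
\eqref{eq:ranks} becomes
\[
\rho_{ij}(\chi(z))=\bigl((\phi_i\otimes\phi_j)(T^mz)\bigr)_m,
\qquad z\in\Lambda\otimes\Lambda.
\]
The functionals $\phi_i$ form a basis of the dual of $\Lambda$. Hence
$\chi(z)=0$ forces $T^mz=0$ for all large $m$.
\end{proof}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:core} and Proposition \ref{prop:simple}, Theorem
\ref{thm:rordam} applies to $(D_0,\alpha)$. Lemma \ref{lem:core} and
Proposition \ref{prop:model} give unital surjections
\[
D_0\rtimes_\alpha\mathbb N\longrightarrow D\longrightarrow\Gamma\ltimes B.
\]
The first algebra is simple, so both maps are isomorphisms. Thus
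$\Gamma\ltimes B$ is a Kirchberg algebra satisfying the UCT.

Inductive limits are exact, and $T$ acts as the identity on the kernel
and the cokernel of $1-T$ on $\Lambda\otimes\Lambda$. So Proposition
\ref{prop:K0core} gives
\[
K_0(\Gamma\ltimes B)\cong\coker(1-T),\qquad
K_1(\Gamma\ltimes B)\cong\ker(1-T).
\]
Let $x_{ij}$ be the class of $\eps_i\otimes\eps_j$ in the cokernel. The
class of the unit is $x_{00}$, and the defining relations are, for
$a,b\in I$,
\begin{gather*}
x_{ab}=\delta_{ab}x_{00},\qquad
x_{0a}=N_ax_{00}-x_{\bar a0},\qquad
x_{a0}=N_ax_{00}-x_{0\bar a},\\
x_{00}=\sum_{a\in I}\bigl(N_a^2x_{00}-N_ax_{0\bar a}-N_ax_{\bar a0}
+x_{\bar a\bar a}\bigr).
\end{gather*}
Since $N_a=N_{\bar a}$, the second and third families of relations are
equivalent. Using the first line to eliminate the $x_{ab}$ and the
$x_{a0}$, we find that the last relation reduces to $x_{00}=nx_{00}$. The
cokernel is therefore generated by $x_{00}$ and the $n$ elements
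$x_{0a}$, subject only to $(n-1)x_{00}=0$. The kernel is free abelian and
has the same rank as the cokernel. This rank is $n$ if $n\geq2$, and is
$2$ if $n=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By the Kirchberg--Phillips theorem \cite{Ph2000}, unital Kirchberg
algebras satisfying the UCT are classified up to isomorphism by
$(K_0,[1],K_1)$, and up to stable isomorphism by $(K_0,K_1)$.

For $n\geq2$, the algebra $C(\partial\bF_n)\rtimes\bF_n$ is the simple
Cuntz--Krieger algebra of the shift on reduced words \cite{S1991}. By
\cite{C1981}, its $K_0$-group is generated by classes $p_s$, indexed by
the free generators and their inverses, with relations
$p_s+p_{s^{-1}}=[1]$, where $[1]=\sum_sp_s$. This is
$\bZ^n\oplus\bZ/(n-1)\bZ$ with $[1]=(0,1)$, and the $K_1$-group is
$\bZ^n$. Comparison with Theorem \ref{thm:main} proves the first
assertion.

For $n=1$, both $K$-groups of $\Gamma\ltimes B$ are $\bZ^2$, as they are
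for $C(\partial\bF_2)\rtimes\bF_2$. The class of the unit is a basis
element in the first case and zero in the second. Finally, a unital
$C^*$-algebra which is stably isomorphic to a Cuntz--Krieger algebra is
itself a Cuntz--Krieger algebra \cite{AR2015}.
\end{proof}

\begin{rem}
The argument does not cover free factors of size two. The assumption
$N_a\geq3$ entered at two points. It gave $q<1/2$, which keeps the gap in
Lemma \ref{lem:gap} open, and it made the coefficients in
\eqref{eq:positive} strictly positive, which gives simplicity.
\end{rem}

\section{An application to the boundary of $O_F^+$}

Suppose now that $G=O_F^+$, where $F$ has size $N\geq3$. In this case $B$
is a higher-dimensional analogue of the Podle\'s sphere, and it is the
Martin boundary of $\Gamma$ \cite{VVV2008}. By Corollary \ref{cor:main},
the crossed product retains no information about $F$. We show here that
the boundary itself retains exactly the size of $F$.

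For an irrational $\theta\in(0,1)$, the Effros--Shen algebra
\cite{ES1980} is the unital AF algebra whose ordered $K_0$-group is
$\bZ+\theta\bZ\subseteq\mathbb R$, with order unit $1$. It is simple and
has a unique trace.

\begin{thm}\label{thm:ES}
The boundary of the dual of $O_F^+$ is isomorphic to the Effros--Shen
algebra with parameter
\[
\theta=\tfrac12\bigl(N-\sqrt{N^2-4}\bigr).
\]
Two such boundaries are isomorphic if and only if the matrices have the
same size.
\end{thm}

\begin{proof}
There is only one letter $a$, and we write $\sigma=\sigma_a$ and
$\partial=\partial_a$. The dimensions $d_m=d(a^m)$ satisfy $d_0=1$,
$d_1=N$ and $d_{m+1}=Nd_m-d_{m-1}$, so $d_{m-1}/d_m\to\theta$. Define
$\tau_0:\Lambda\to\mathbb R$ by $\tau_0(\eps_0)=1$ and
$\tau_0(\eps_a)=\theta$. This map is injective, since $\theta$ is
irrational.

By Proposition \ref{prop:K0B}, every element of $K_0(B)$ has the form
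$\sigma^j\iota(z)$. Taking ranks on the spaces $H_{a^m}$, dividing by
$d_m$ and letting $m\to\infty$, we obtain a positive homomorphism
$\tau:K_0(B)\to\mathbb R$ such that
\[
\tau(\sigma^j\iota(z))=\theta^j\tau_0(z).
\]
This formula shows that $\tau$ is injective. Its image is
$\bZ+\theta\bZ$, because $\theta$ is a unit in that ring.

Suppose that $\tau_0(z)>0$. By \eqref{eq:positive}, the matrix of
$\partial$ in the basis $\eps_0$, $\eps_0-\eps_a$ has strictly positive
entries. The functional $\tau_0$ is strictly positive on this basis and
satisfies $\tau_0\partial=\theta^{-1}\tau_0$. So the Perron--Frobenius
theorem gives $\partial^mz\in\Lambda^+$ for large $m$. Therefore
$\sigma^j\iota(z)=\sigma^{j+m}\iota(\partial^mz)$ is positive. Thus
$\tau$ is an order isomorphism with $\tau[1]=1$, and the first assertion
follows from Theorem \ref{thm:AF} and Elliott's classification of AF
algebras \cite{E1976}.

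The second assertion follows because the range of the unique trace on
$K_0(B)$ is the quadratic order $\bZ[\theta]$, whose discriminant is
$N^2-4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGN2024} F. Arici, D. M. Gerontogiannis and S. Neshveyev,
\emph{KK-duality for the Cuntz--Pimsner algebras of Temperley--Lieb
subproduct systems}, preprint, 2024.

\bibitem{AR2015} S. E. Arklint and E. Ruiz, \emph{Corners of
Cuntz--Krieger algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{B1996} T. Banica, \emph{Th\'eorie des repr\'esentations du
groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{322} (1996).

\bibitem{B1997} T. Banica, \emph{Le groupe quantique compact libre
$U(n)$}, Comm. Math. Phys. \textbf{190} (1997).

\bibitem{Br1972} O. Bratteli, \emph{Inductive limits of finite
dimensional $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972).

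\bibitem{C1981} J. Cuntz, \emph{A class of $C^*$-algebras and topological
Markov chains II}, Invent. Math. \textbf{63} (1981).

\bibitem{ES1980} E. G. Effros and C.-L. Shen, \emph{Approximately finite
$C^*$-algebras and continued fractions}, Indiana Univ. Math. J.
\textbf{29} (1980).

\bibitem{E1976} G. A. Elliott, \emph{On the classification of inductive
limits of sequences of semisimple finite-dimensional algebras}, J.
Algebra \textbf{38} (1976).

\bibitem{HN2024} E. Habbestad and S. Neshveyev, \emph{Subproduct systems
with quantum group symmetry}, J. Noncommut. Geom. \textbf{18} (2024).

\bibitem{KKSV2022} M. Kalantar, P. Kasprzak, A. Skalski and R. Vergnioux,
\emph{Noncommutative Furstenberg boundary}, Anal. PDE \textbf{15} (2022).

\bibitem{KP1997} J. Kaminker and I. Putnam, \emph{$K$-theoretic duality
for shifts of finite type}, Comm. Math. Phys. \textbf{187} (1997).

\bibitem{KN2011} M. Kennedy and A. Nica, \emph{Exactness of the Fock
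space representation of the $q$-commutation relations}, Comm. Math. Phys.
\textbf{308} (2011).

\bibitem{K2023} A. Kuzmin, \emph{CCR and CAR algebras are connected via a
path of Cuntz--Toeplitz algebras}, Comm. Math. Phys. \textbf{399} (2023).

\bibitem{NT2013} S. Neshveyev and L. Tuset, \emph{Compact quantum groups
and their representation categories}, Cours Sp\'ecialis\'es 20, Soc.
Math. France, 2013.

\bibitem{Pa1981} W. L. Paschke, \emph{$K$-theory for actions of the
circle group on $C^*$-algebras}, J. Operator Theory \textbf{6} (1981).

\bibitem{Ph2000} N. C. Phillips, \emph{A classification theorem for
nuclear purely infinite simple $C^*$-algebras}, Doc. Math. \textbf{5}
(2000).

\bibitem{R1995} M. R{\o}rdam, \emph{Classification of certain infinite
simple $C^*$-algebras}, J. Funct. Anal. \textbf{131} (1995).

\bibitem{S1991} J. Spielberg, \emph{Free-product groups, Cuntz--Krieger
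algebras, and covariant maps}, Internat. J. Math. \textbf{2} (1991).

\bibitem{VVV2008} S. Vaes and N. Vander Vennet, \emph{Identification of
the Poisson and Martin boundaries of orthogonal discrete quantum groups},
J. Inst. Math. Jussieu \textbf{7} (2008).

\bibitem{VVV2010} S. Vaes and N. Vander Vennet, \emph{Poisson boundary of
the discrete quantum group $\widehat{A_u(F)}$}, Compos. Math.
\textbf{146} (2010).

\bibitem{VV2007} S. Vaes and R. Vergnioux, \emph{The boundary of
universal discrete quantum groups, exactness, and factoriality}, Duke
Math. J. \textbf{140} (2007).

\bibitem{VeVo2013} R. Vergnioux and C. Voigt, \emph{The $K$-theory of
free quantum groups}, Math. Ann. \textbf{357} (2013).

\bibitem{V2011} C. Voigt, \emph{The Baum--Connes conjecture for free
orthogonal quantum groups}, Adv. Math. \textbf{227} (2011).

\bibitem{W1995} S. Wang, \emph{Free products of compact quantum groups},
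Comm. Math. Phys. \textbf{167} (1995).

\bibitem{We1987} H. Wenzl, \emph{On sequences of projections}, C. R.
Math. Rep. Acad. Sci. Canada \textbf{9} (1987).

\end{thebibliography}

\end{document}
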